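\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand*\RR{\mathbb{R}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\al{\alpha}
\newcommand*\be{\beta}
\newcommand*\te{\theta}
\newcommand*\ve{\varepsilon}
\newcommand*\one{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Hardy's inequality and Littlewood's problem]{Hardy's inequality with arbitrary spectrum and Littlewood's problem for orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Littlewood's conjecture is proved for every uniformly bounded system of weighted orthonormal polynomials on an interval: a sum of $N$ such functions, with coefficients of modulus at least one, has $L^1$ norm at least $c\log N$. Nothing else is assumed about the weight, and $c$ depends only on the bound. This follows from a generalized Hardy inequality and from the fact, also proved here, that boundedness forces the weight to be doubling and of class $A_\infty$. In four Jacobi settings the degree in sharp Hardy's inequality is replaced by its position in the spectrum. If the positions are counted from the top, the inequality holds on $L^1$ with the same sharp exponent.
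\end{abstract}

\maketitle

\section{Introduction}

For an orthonormal basis $\{\varphi_n\}$ in $L^2(\nu)$, Hardy's inequality is the estimate
\begin{equation}\label{H}
\sum_{n\geq 0}\frac{|\langle f,\varphi_n\rangle|}{(n+1)^E}\lesssim \Vert f\Vert_{H^1(\nu)}.
\end{equation}
Kanjin and Sato \cite{KS} obtained it for the Jacobi functions. Plewa \cite{P1} found the best exponents for the Jacobi functions, the Jacobi polynomials, and their symmetrizations. In dimension one these are $E=1$ for the functions and $E=3/2+\max(\al,\be,-1/2)$ for the polynomials. He also showed that with these exponents \eqref{H} fails on $L^1$, and he later treated the spaces $H^p$ \cite{P2}.

Much more is known for the trigonometric system. McGehee, Pigno, and Smith \cite{MPS} proved that
\begin{equation}\label{MPS}
\sum_{k=1}^N\frac{|a_k|}{k}\lesssim \Big\Vert\sum_{k=1}^N a_ke^{in_k\te}\Big\Vert_{L^1(-\pi,\pi)}
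\end{equation}
for every strictly monotone sequence of integers $n_k$. Thus a coefficient is weighted by its position in the spectrum, however large the frequency is. For $|a_k|\geq1$ this gives the lower bound $c\log N$ conjectured by Littlewood, which was proved independently by Konyagin \cite{K}. For recent work on the constant see \cite{A,BG}.

An earlier partial result of Cohen \cite{C} led to the so-called Cohen type inequalities for orthogonal polynomials, due to Dreseler and Soardi \cite{DS} and Markett \cite{Ma}. These estimate the norm of a finite multiplier from below in terms of its last coefficient and its degree. For general bounded orthonormal systems there are logarithmic lower bounds for the maximal partial sum (see \cite{Me}). There is no such bound for a single sum, since the first $2^j$ Walsh functions add up to a function of $L^1$ norm one. To our knowledge, no analogue of \eqref{MPS} was available even for the Legendre functions.

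Let $p_n$ be the cosine polynomials orthonormal with respect to a weight $W$ on $(0,\pi)$, and let $\phi_n=\sqrt W p_n$. Our main result, Theorem \ref{main}, says that if $|\phi_n|\leq K$ for all $n$, then
\begin{equation}\label{L}
\sum_{k=1}^N\frac{|a_k|}{k}\leq C_K\Big\Vert\sum_{k=1}^N a_k\phi_{n_k}\Big\Vert_{L^1(0,\pi)},\qquad n_1>\ldots>n_N\geq 0.
\end{equation}
The case $W=1$ contains \eqref{MPS}. The hypothesis cannot be dropped, even within the Szeg\H{o} class.

Along the way we prove (Theorem \ref{Astar}) that boundedness of $\{\phi_n\}$ implies $\esssup_I W\lesssim |I|^{-1}\int_IW$ for all intervals $I$. This goes in the direction converse to Steklov's problem, which asks for conditions on a weight that make the polynomials bounded (see \cite{R}).

For the four Jacobi systems, Theorem \ref{Jacobi} shows that $n+1$ in \eqref{H} can be replaced by the position of $n$ in the spectrum of $f$. This contains the one-dimensional Hardy inequalities of \cite{KS,P1}. The same theorem gives an inequality on $L^1$ with no loss in the exponent, when the positions are counted from the top.

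As in \cite{MPS}, we damp large values by means of an outer function. We build it from the function under study, a device which is also used in \cite[Section~2.1]{A}. The new difficulty is that multiplication by an outer function does not preserve the cosine polynomials of a given degree. We therefore treat the two ends of the spectrum separately, and control the pieces by an inequality of Mastroianni and Totik \cite{MT}. The proofs of the inequalities use no asymptotic formula for $p_n$.

Section \ref{S2} contains the definitions and the quoted results. In Section \ref{S3} we prove Hardy's inequalities under two general conditions on the weight. These conditions are verified for bounded systems in Section \ref{S4} and for the Jacobi systems in Section \ref{S5}. The counterexample in the Szeg\H{o} class is given in the Appendix.

\subsection*{Notation}
Functions on $(0,\pi)$ are identified with even $2\pi$-periodic functions. Unless stated otherwise, integrals, the norms $\Vert\cdot\Vert_p$, and decreasing rearrangements $F^*$ are taken over $(0,\pi)$. For a weight $v$ we write $v(I)=\int_Iv$, $\langle f,g\rangle_v=\int f\bar gv$, and $\Vert f\Vert_v^2=\langle f,f\rangle_v$. The interval $\lambda I$ is the concentric dilate of $I$, and $M$ is the Hardy--Littlewood maximal operator. For real $m\geq1/2$, let $\Pi_m$ be the space of cosine polynomials of degree at most $m$, let $I_m(\te)=[\te-1/m,\te+1/m]$, and let $v_m(\te)$ be the mean of $v$ over $I_m(\te)$. Constants $C$, $c$, and those implied by $\lesssim$ and $\simeq$, depend only on the fixed parameters in the hypotheses.

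\section{Preliminaries}\label{S2}

\subsection{General weights}
Let $W\geq0$ be integrable on $(0,\pi)$ and not a.e.\ zero. Let $p_n\in\Pi_n$ be orthonormal with respect to $W$, with positive leading coefficients, and put $\phi_n=\sqrt Wp_n$. In the variable $x=\cos\te$, the $p_n$ are the orthonormal polynomials of an arbitrary weight on $(-1,1)$. We shall use two conditions.
\begin{enumerate}
\item[(A)] There is $A\geq2$ such that $W(I)\leq A\,W(G)$ for all intervals $I\subset\RR$ and all sets $G\subset I$ with $|I\setminus G|\leq|I|/A$.
\item[(U)] For every $\delta>0$ there is $c(\delta)>0$ such that $\int_Z\sum_{n\in B}\phi_n^2\leq\delta^2$ whenever $Z\subset(0,\pi)$, $B\subset\NN$, and $|Z|\cdot\#B\leq c(\delta)$.
\end{enumerate}
Condition (A) is a form of the $A_\infty$ condition. It implies that $W$ is doubling, that is, $W(2I)\lesssim W(I)$.

If $v$ is a periodic doubling weight, then by \cite[Theorem~3.1]{MT}
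\begin{equation}\label{MT}
\int_{-\pi}^\pi|q|^2v\simeq\int_{-\pi}^\pi|q|^2v_m
\end{equation}
for all trigonometric polynomials $q$ of degree at most $m$. The constants depend only on the doubling constant.

For $\chi\in C_c^\infty(\RR)$ put $\chi(D/m)g=\sum_j\chi(j/m)\hat g(j)e^{ij\te}$. This is the convolution on $\RR$ with $m\kappa(m\,\cdot)$, where $\kappa$ is a Schwartz function. Doubling gives $v_m(y)\lesssim(1+m|y-\te|)^Cv_m(\te)$. Hence, by Minkowski's inequality,
\begin{equation}\label{mult}
\int_{-\pi}^\pi|\chi(D/m)g|^2v_m\lesssim\int_{-\pi}^\pi|g|^2v_m .
\end{equation}
We fix an even $\chi_1\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$ and write $V_m=\chi_1(D/m)$.

Szeg\H{o}'s theorem (see \cite[Section~3.7]{Si}) will be needed only for examples. It says that if $\log W\in L^1$, then there is a real function $\Gamma$ such that
\begin{equation}\label{Sz}
\big\Vert\phi_n-\sqrt{2/\pi}\cos(n\te+\Gamma(\te))\big\Vert_2\to0,\qquad n\to\infty.
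\end{equation}

\subsection{Jacobi settings}
For $\al,\be>-1$ let
\[
W^{\al,\be}(\te)=\Big|\sin\frac\te2\Big|^{2\al+1}\Big|\cos\frac\te2\Big|^{2\be+1},
\]
and denote the corresponding $p_n$ and $\phi_n$ by $\mathcal P_n^{\al,\be}$ and $\phi_n^{\al,\be}$. By \cite[Theorem~7.32.2]{Sz},
\begin{equation}\label{Jb}
|\mathcal P_n^{\al,\be}(\te)|\lesssim\Big(\te+\frac1{n+1}\Big)^{-\al-1/2}\Big(\pi-\te+\frac1{n+1}\Big)^{-\be-1/2},\qquad\te\in[0,\pi].
\end{equation}
The two sides are comparable at $\te=0$ and $\te=\pi$, by \cite[(4.1.1)]{Sz}.

The four systems of \cite{P1} can be described together. Put
\begin{align*}
&\sigma=1,&&\gamma=0,&&\text{in the function settings,}\\
&\sigma=\sqrt{W^{\al,\be}},&&\gamma=\max(\al,\be,-1/2)+1/2,&&\text{in the polynomial settings,}
\end{align*}
and let $d\nu=\sigma^2d\te$. Then $|\sin\te|^\gamma\lesssim\sigma(\te)$, and the exponent in \eqref{H} is $E=1+\gamma$. The non-symmetrized systems are $\varphi_n=\phi_n^{\al,\be}/\sigma$ on $(0,\pi)$. The symmetrized ones are given on $(-\pi,\pi)$ by
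\[
\varphi_{2n}=\frac{\phi_n^{\al,\be}}{\sqrt2\,\sigma},\qquad\varphi_{2n+1}=\mathrm{sgn}(\te)\frac{\phi_n^{\al+1,\be+1}}{\sqrt2\,\sigma}.
\]

The space $H^1(\nu)$ is the atomic Hardy space of Coifman and Weiss \cite{CW}. An atom is either the constant with $\nu$-integral one, or a function $a$ supported in an interval $I$ with $\int a\,d\nu=0$ and $\Vert a\Vert_{L^2(\nu)}\leq\nu(I)^{-1/2}$.

\section{General weight setting}\label{S3}

In this section $W$ satisfies (A) and (U), the number $\gamma\geq0$ is arbitrary, and $r=1/(2+\gamma)$. We begin with cut-offs which damp the large values of a given function.

\begin{lm}\label{cut}
Let $F\geq0$ satisfy $0<\int F\sin^\gamma\te\,d\te<\infty$. There are even functions $0<\omega_t\leq1$, $t\in(0,1]$, such that $\omega_t^{-r/2}$ is an $A_1$ weight with an absolute constant,
\begin{equation}\label{small}
|\{\te\in(0,\pi):\omega_t(\te)<1\}|+\int\log(1/\omega_t)\lesssim t,
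\end{equation}
and, for each fixed $c\in(0,1]$,
\begin{equation}\label{sum}
\sum_{j\geq0}2^{-j(\gamma+1/2)}\Vert F\omega_{c2^{-j}}\Vert_2\lesssim\int F\sin^\gamma\te\,d\te .
\end{equation}
\end{lm}

\begin{proof}
Put
\[
H=(MF^r)^{1/r},\qquad\Lambda(t)=\Big(\frac1t\int_0^t(H^*)^r\Big)^{1/r},\qquad\omega_t=\min\Big(1,\frac{\Lambda(t)}H\Big).
\]
Recall (see \cite{BS}) that $H^*(t)^r\lesssim t^{-1}\int_0^t(F^*)^r$. The operator $g\mapsto t^{-1}\int_0^tg$ is bounded on $L^{1/r}(t^\gamma dt)$, since $\gamma<1/r-1$. Using this twice, and then the rearrangement inequality, we get
\begin{equation}\label{Lam}
\int_0^\pi\Lambda(t)t^\gamma dt\lesssim\int_0^\pi F^*(t)t^\gamma dt\lesssim\int F\sin^\gamma\te\,d\te.
\end{equation}

By the Coifman--Rochberg theorem \cite{CR}, $(MF^r)^{1/2}$ is an $A_1$ weight with an absolute constant. The same is then true of $\omega_t^{-r/2}$, the maximum of $1$ and a multiple of this weight. Since $\Lambda(t)\geq H^*(t)$, the set $\{H>\Lambda(t)\}$ has measure at most $t$, and
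\[
\int\log(1/\omega_t)\leq\frac1r\int_0^t\Big(\frac{H^*}{\Lambda(t)}\Big)^r=\frac tr.
\]
This proves \eqref{small}.

Finally, let $t_j=c2^{-j}$. As $F\omega_t\leq\min(H,\Lambda(t))$, we have
\[
\Vert F\omega_{t_j}\Vert_2\lesssim\sum_{i\leq j}2^{-i/2}\Lambda(t_i).
\]
So the left-hand side of \eqref{sum} is at most $C\sum_i2^{-i(1+\gamma)}\Lambda(t_i)$. Since $\Lambda$ decreases, \eqref{Lam} completes the proof.
\end{proof}

Let $\omega=\omega_t$ and $\omega^I=\esssup_I\omega$. The $A_1$ property says that the mean of $\omega^{-r/2}$ over $I$ is at most $C(\omega^I)^{-r/2}$. It follows that $\omega^{2I}\lesssim\omega^I$. By Chebyshev's inequality it also follows that
\begin{equation}\label{flat}
\omega\gtrsim\omega^I\quad\text{on $I$, outside a set of measure at most }|I|/A.
\end{equation}
By (A), the weight $v=W\omega^2$ therefore satisfies $v(I)\simeq W(I)(\omega^I)^2$. In particular it is doubling, uniformly in $F$ and $t$. For a given $m$, put $\Omega(\te)=\omega^{I_m(\te)}$. Then
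\begin{equation}\label{Om}
v_m\simeq W_m\Omega^2,\qquad\omega(y)\lesssim(1+m|y-\te|)^C\Omega(\te)\quad\text{for a.e. }y.
\end{equation}

The next lemma imitates multiplication by $\omega$ without raising the degree.

\begin{lm}\label{loc}
Let $\omega=\omega_t$, $m\geq1/2$, and $0<\delta<1$. There is a set $Z\subset(0,\pi)$, with $|Z|\lesssim t/\delta^2$ and $\omega=1$ off $Z$, such that for every $q\in\Pi_m$ one can find $\tilde q\in\Pi_m$ satisfying
\begin{equation}\label{three}
\Vert(\tilde q-q)\one_{Z^c}\Vert_W\lesssim\delta\Vert q\omega\Vert_W,\qquad
\Vert\tilde q\Vert_W\lesssim\Vert q\omega\Vert_W,\qquad
\Vert\tilde q/\Omega\Vert_{W_m}\lesssim\Vert q\Vert_W.
\end{equation}
The constants do not depend on $F$, $t$, $m$, or $\delta$.
\end{lm}

\begin{proof}
Let $\psi$ be the outer function with $|\psi|=\omega$ and $\hat\psi(0)>0$. Its Fourier coefficients are real, because $\omega$ is even. By \eqref{small},
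\[
\Vert1-\psi\Vert_2^2\leq2\pi\big(1-\hat\psi(0)\big)\leq2\int\log(1/\omega)\lesssim t.
\]
Take a smooth $0\leq\chi_0\leq1$ supported in $[-1/2,1/2]$ with $\chi_0(0)=1$, and put $\Psi=\chi_0(D/m)\psi$. Then $\Psi$ has spectrum in $[0,m/2]$, $\Psi(-\te)=\overline{\Psi(\te)}$, and $\Vert1-\Psi\Vert_2^2\lesssim t$. By \eqref{Om}, also $|\Psi|\lesssim\Omega$. The set
\[
Z=\{\omega<1\}\cup\{|1-\Psi|>\delta\}
\]
has the required measure.

Choose a real $\chi\in C_c^\infty(\RR)$ which vanishes on $(-\infty,-1/2]$ and satisfies $\chi(x)+\chi(-x)=1$ on $[-1,1]$. Put $q_1=\chi(D/m)q$ and $q_2(\te)=q_1(-\te)$, so that $q=q_1+q_2$. Define
\[
\tilde q=q_1\overline\Psi+q_2\Psi .
\]
This function is even. The spectra of $q_1$ and $q_2$ lie in $[-m/2,m]$ and $[-m,m/2]$, respectively, so $\tilde q\in\Pi_m$.

Let $q^\sharp=|q_1|+|q_2|$. Then $|\tilde q-q|\leq\delta q^\sharp$ off $Z$, and $|\tilde q|\lesssim\Omega q^\sharp$ everywhere. By \eqref{MT} and \eqref{mult},
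\[
\Vert q^\sharp\Vert_v\simeq\Vert q^\sharp\Vert_{v_m}\lesssim\Vert q\Vert_v=\Vert q\omega\Vert_W,\qquad\Vert q^\sharp\Vert_{W_m}\lesssim\Vert q\Vert_W.
\]
The first estimate in \eqref{three} follows, since $v=W$ off $Z$, and so does the third. For the second one, \eqref{MT} and \eqref{Om} give $\Vert\tilde q\Vert_W\simeq\Vert\tilde q\Vert_{W_m}\lesssim\Vert q^\sharp\Vert_{v_m}$.
\end{proof}

\begin{thm}\label{gen}
Let $W$ satisfy {\rm(A)} and {\rm(U)}, and let $\gamma\geq0$. The inequality
\begin{equation}\label{GH}
\sum_k\frac{|a_k|}{k^{1+\gamma}}\lesssim\int_0^\pi F(\te)\sin^\gamma\te\,d\te
\end{equation}
holds in each of the following situations, with a constant depending only on $\gamma$, $A$, and $c(\cdot)$.
\begin{enumerate}
\item[(i)] We have $n_1>\ldots>n_N\geq0$ and $F=|\sum_{k\leq N}a_k\phi_{n_k}|$.
\item[(ii)] We have $a_k=\int Gp_{n_k}$, where $G\in L^1(0,\pi)$ and the sequence $n_1<n_2<\ldots$ contains every $n$ with $\int Gp_n\neq0$. The function $F\geq0$ is even and satisfies
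\begin{equation}\label{maj}
|V_mG(y)|\leq W_m(y)^{1/2}F(\te),\qquad m\geq1/2,\quad y\in\RR,\quad\text{a.e. }\te\in I_m(y).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that the right-hand side of \eqref{GH} is finite and positive. Let $S_\ell=(\sum_{k\leq\ell}|a_k|^2)^{1/2}$. We shall find $c\in(0,1]$ such that
\begin{equation}\label{key}
S_\ell\lesssim\Vert F\omega_t\Vert_2,\qquad0<t\leq c/\ell.
\end{equation}
By the Cauchy--Schwarz inequality, the left-hand side of \eqref{GH} is at most $C\sum_j2^{-j(\gamma+1/2)}S_{2^j}$. So \eqref{key} and \eqref{sum} give the theorem.

In \eqref{key} we may assume that $\ell$ does not exceed the number of terms. Write $S=S_\ell$, $\omega=\omega_t$, and $\tau=\sum_{k\leq\ell}a_kp_{n_k}$, so that $\Vert\tau\Vert_W=S$. Let $\delta$ be a small constant, fixed below. If $c$ is small enough in terms of $\delta$, then by (U) the set $Z$ of Lemma \ref{loc} satisfies, for any $m$,
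\begin{equation}\label{tau}
\Vert\tau\one_Z\Vert_W\leq\delta S.
\end{equation}

In case (i) let $q=\sum_{k>\ell}a_kp_{n_k}$ and $m=n_\ell-1/2$. If $\ell=N$, take instead $q=\tilde q=0$ and $m=1$. Then $\tilde q$ is orthogonal to $\tau$, so $S^2=\langle\tau+\tilde q,\tau\rangle_W$. We split this integral over $Z^c$ and $Z$. Off $Z$ we have $|\tau+q|\sqrt W=F\omega$. Moreover, $\Vert q\omega\Vert_W\leq\Vert F\omega\Vert_2+S$. Hence \eqref{three} and \eqref{tau} yield
\begin{align*}
S&\leq\Vert F\omega\Vert_2+\Vert(\tilde q-q)\one_{Z^c}\Vert_W+\delta\big(S+\Vert\tilde q\Vert_W\big)\\
&\leq\Vert F\omega\Vert_2+C\delta\big(\Vert F\omega\Vert_2+S\big).
\end{align*}
Taking $C\delta\leq1/2$ we obtain \eqref{key}.

In case (ii) apply Lemma \ref{loc} to $\tau$, with $m=n_\ell+1/2$. By \eqref{three} and \eqref{tau}, we have $|\langle\tau,\tilde\tau-\tau\rangle_W|\leq C\delta S^2\leq S^2/2$ for small $\delta$. Since $\tilde\tau\in\Pi_m$,
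\[
\langle\tau,\tilde\tau\rangle_W=\int G\,\overline{\tilde\tau}=\int V_mG\,\overline{\tilde\tau}.
\]
The third estimate in \eqref{three} now gives $S\lesssim\Vert\Omega W_m^{-1/2}V_mG\Vert_2$. By \eqref{flat} and \eqref{maj},
\[
\frac{\Omega(y)^2|V_mG(y)|^2}{W_m(y)}\lesssim m\int_{I_m(y)}(F\omega)^2.
\]
Integrating in $y$ over a period we again obtain \eqref{key}.
\end{proof}

\section{Uniformly bounded systems}\label{S4}

In this section we assume only that $|\phi_n|\leq K$ a.e.\ for all $n$. The constants depend only on $K$. Let $X_n=\sqrt W\,\Pi_n$ be the span of $\phi_0,\ldots,\phi_n$. If $T$ is a linear combination of $\ell$ functions $\phi_k$, then
\begin{equation}\label{Nik}
|T|^2\leq K^2\ell\,\Vert T\Vert_2^2.
\end{equation}

The first lemma shows that $X_n$ reaches every interval of length $C/n$. The idea is that at the edge of a region which is not reached, one could concentrate more mass than \eqref{Nik} permits. We use a discrete form of the IMS localization for Schr\"odinger operators (see \cite[Chapter~3]{CFKS}).

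\begin{lm}\label{reach}
There is $C_1\geq2\pi$ such that $\int_J\sum_{k<n}\phi_k^2\geq1/2$ for every $n\geq1$ and every interval $J\subset\RR$ of length $C_1/n$.
\end{lm}

\begin{proof}
Call an interval $I$ \emph{inner} if $4I\subset[0,\pi]$. Fix $c_0\in(0,1/2]$. We first prove the following claim, with constants depending also on $c_0$.

\smallskip
\emph{If $I$ is inner and some unit vector $T\in X_n$ has $\int_{3I}|T|^2\geq c_0$, then some unit vector $T'\in X_{n'}$, $n'\leq n+C/|I|$, has $\int_I|T'|^2\geq1/2$.}
\smallskip

Let $I=[\te_0-\delta,\te_0+\delta]$. Fix a smooth even function $\rho$ supported in $[-4,4]$, with $\rho(0)=1$ and $\rho'<0$ on $(0,4)$. Put $b(\te)=\rho((\te-\te_0)/\delta)$ on $[0,\pi]$. Its cosine coefficients satisfy $\sum_jj^2|b_j|\lesssim\delta^{-2}$. Let
\[
s(n)=\max\Big\{\int b|T|^2:\ T\in X_n,\ \Vert T\Vert_2=1\Big\}.
\]
This sequence is non-decreasing, and the hypothesis gives $s(n)\geq s_0:=c_0\rho(3)$. The conclusion holds once $s(n')\geq s_1:=(1+\rho(1))/2$. It is therefore enough to find a constant $\eta>0$ and an integer $h\lesssim1/\delta$ such that, for all $n$,
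\begin{equation}\label{push}
s_0\leq s(n)\leq s_1\quad\Longrightarrow\quad s(n+h)\geq s(n)+\eta.
\end{equation}

Let $T=\sum c_k\phi_k$ be a maximizer for $s=s(n)$. Take a real sequence $\xi$ supported on $\ell$ consecutive integers, with $\sum\xi(k)^2=1$ and $\sum(\xi(k+1)-\xi(k))^2\lesssim\ell^{-2}$. Put $T_\mu=\sum_k\xi(k-\mu)c_k\phi_k$ for $\mu\in\mathbb Z$. Then $\sum_\mu\Vert T_\mu\Vert_2^2=1$, and
\[
\sum_\mu\int\cos(j\te)|T_\mu|^2=\int_{-\pi}^\pi g_j\,d\kappa,\qquad g_j(t)=\int\cos(j\te)\Big|\sum_kc_ke^{ikt}\phi_k(\te)\Big|^2d\te.
\]
Here $d\kappa=|\sum\xi(k)e^{ikt}|^2dt/2\pi$ is an even probability measure with second moment $O(\ell^{-2})$. By orthogonality, $\int\cos(j\te)\phi_k\phi_{k'}=0$ for $|k-k'|>j$. So $g_j$ is a trigonometric polynomial of degree at most $j$, bounded by $1$. Bernstein's inequality gives $|g_j''|\leq j^2$, whence $|\int g_j\,d\kappa-g_j(0)|\lesssim j^2/\ell^2$. Consequently,
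\[
\sum_\mu\int b|T_\mu|^2\geq s-C(\ell\delta)^{-2}.
\]
For a suitable $\ell\simeq\eta^{-1/2}\delta^{-1}$, normalizing one of the $T_\mu$ gives a unit vector $U\in X_n$, with at most $\ell$ terms, such that $\int Y|U|^2\geq-\eta$, where $Y=b-s$.

For small $\eta$ the set $\{|Y|\leq4\eta\}$ has measure at most $C\eta\delta$, since $s\in[s_0,s_1]\subset(0,1)$. By \eqref{Nik}, the integral of $|U|^2$ over this set is at most $C\sqrt\eta$, with $C$ independent of $\eta$. We fix $\eta<1/4$ so small that this is at most $1/4$. Let $P$ be the integral of $|U|^2$ over $\{Y>4\eta\}$. As $Y\leq1$,
\[
-\eta\leq P+\eta-4\eta(3/4-P),
\]
and hence $P\geq\eta/2$.

By Jackson's theorem there is $R\in\Pi_h$, $h\lesssim1/\delta$, with $|R-(Y-\eta)_+|\leq\eta^3$. Then $|R|\geq2\eta$ on $\{Y>4\eta\}$ and $|R|\leq\eta^3$ on $\{Y\leq\eta\}$. Thus
\[
\int(Y-\eta)|RU|^2\geq3\eta\cdot4\eta^2\cdot\frac\eta2-2\eta^6>0.
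\]
Since $RU\in X_{n+h}$, this proves \eqref{push} and the claim.

For $\te\in(0,\pi)$ let $d(\te)=\min(\te,\pi-\te)$, and let $I(\te)$ be the interval of length $d(\te)/10$ centred at $\te$. It is inner. Since $|\phi_0|\leq K$ and $\Vert\phi_0\Vert_2=1$, there are $c_0=c_0(K)$ and $\te_*$ with $d(\te_*)\gtrsim1$ and $\int_{I(\te_*)}\phi_0^2\geq c_0$.

Every inner interval $I$ is joined to $I_0=I(\te_*)$ by inner intervals $I_0,I_1,\ldots,I_p=I$ such that $I_{i-1}\subset3I_i$ and $\sum|I_i|^{-1}\lesssim|I|^{-1}$. Indeed, move $\te$ from $\te_*$ to the centre of $I$ in steps of size $d(\te)/50$, using the intervals $I(\te)$. Each dyadic value of $d$ takes boundedly many steps. Then pass to $I$ concentrically, shrinking by a factor $3$ at a time if necessary.

Applying the claim along this chain, we get a unit vector $T\in X_{n'}$, $n'\lesssim1/|I|$, with $\int_I|T|^2\geq1/2$. Since $|T|^2\leq\sum_{k\leq n'}\phi_k^2$, the choice $I=\frac14J$ proves the lemma for $J\subset[0,\pi]$. The general case follows by evenness and periodicity, after increasing $C_1$.
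\end{proof}

Let $\pm\te_1,\ldots,\pm\te_n$, $\te_j\in(0,\pi)$, be the zeros of $p_n$ in a period, and let $x_j=\cos\te_j$. By the Gauss quadrature formula, the Lagrange fundamental polynomials $l_j$ with nodes $x_j$ form an orthogonal basis of $\Pi_{n-1}$.

\begin{lm}\label{zeros}
The polynomial $p_n$ has at most $C$ zeros in any interval of length $1/n$.
\end{lm}

\begin{proof}
Let $J\subset[0,\pi]$ have length $1/n$ and contain $z$ zeros, and write $\cos J=[x_0-\varrho,x_0+\varrho]$. In the span of the corresponding $l_j$, the polynomials $q$ of degree at most $n-2$ form a space of dimension at least $z-1$. For them the Gauss formula gives $\Vert(\cos\te-x_0)q\Vert_W\leq\varrho\Vert q\Vert_W$. So at least $3/4$ of the mass of $|q|^2W$ lies in $J'=\{|\cos\te-x_0|\leq2\varrho\}$. The arcsine measure is doubling, so $|J'|\lesssim1/n$. Summing over an orthonormal basis of this space, we get
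\[
\frac34(z-1)\leq\int_{J'}\sum_{k<n}\phi_k^2\lesssim1.\qedhere
\]
\end{proof}

Doubling weights have uniformly spaced zeros \cite{MT2}. We now argue in the opposite direction, using the two lemmas and the bound on $\phi_n$.

\begin{thm}\label{Astar}
If $|\phi_n|\leq K$ for all $n$, then for every interval $I$,
\begin{equation}\label{RH}
\esssup_IW\leq\frac{C_K}{|I|}\int_IW.
\end{equation}
In particular, $W$ satisfies {\rm(A)}, it is doubling, and $\log W\in L^1$.
\end{thm}

\begin{proof}
For complex $\zeta$ put $\Phi_n(\zeta)=n^{-1}\sum_{k<n}|p_k(\zeta)|^2$. Passing to the basis $\{l_j\}$ we see that
\begin{equation}\label{Phi}
\Phi_n(\zeta)=\sum_{j}c_j\prod_{k\neq j}|\cos\zeta-x_k|^2,\qquad c_j>0.
\end{equation}
We also have $|\cos(\te+iy)-x_k|^2=4Q_y(\te-\te_k)Q_y(\te+\te_k)$, where $Q_y(t)=\sin^2(t/2)+\sinh^2(y/2)$. Take $y=1/n$ and define, for real $\te$,
\[
u_n(\te)=\log\Phi_n(\te+i/n),\qquad g_n(\te)=u_n(\te)-\log\Phi_n(\te).
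\]
By \eqref{Phi}, $0\leq g_n(\te)\leq\sum_{k,\pm}\log(Q_y/Q_0)(\te\pm\te_k)$. So Lemma \ref{zeros} gives
\begin{equation}\label{g}
\frac1{|J|}\int_Jg_n\lesssim1,\qquad|J|\geq1/n.
\end{equation}

Next, let $f_j(\te)=\log|\cos(\te+iy)-x_j|^2$, so that $u_n=\sum_jf_j+\log\sum_jc_je^{-f_j}$. We have $|f_j'|\lesssim n$ and $|f_j''|\lesssim\sum_\pm Q_y(\te\pm\te_j)^{-1}$. The second derivative of the first sum is $O(n^2)$ by Lemma \ref{zeros}. That of the logarithm is bounded by $\max_j|f_j''|+\max_j|f_j'|^2$. Hence
\begin{equation}\label{u2}
|u_n''|\lesssim n^2.
\end{equation}

We compare $W$ with $e^{-u_n}$. The inequality $W\Phi_n\leq K^2$ means that
\begin{equation}\label{up}
W\leq K^2e^{g_n-u_n}.
\end{equation}
The same inequality and Lemma \ref{reach} show that $W\Phi_n\gtrsim1$ on a part of measure $\gtrsim1/n$ of every interval of length $C_1/n$. Since $\Phi_n\leq e^{u_n}$,
\begin{equation}\label{down}
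\big|\{\te\in J:\ W(\te)\geq ce^{-u_n(\te)}\}\big|\geq c/n,\qquad|J|=C_1/n.
\end{equation}

Let $h=u_{2n}-u_n$ and $|J|=C_1/n$. By \eqref{g}, the set in \eqref{down} has a subset of positive measure on which $g_{2n}\leq C$. There $h\leq C$, by \eqref{up} with $2n$ in place of $n$. Exchanging the roles of $n$ and $2n$, we find a point of $J$ where $h\geq-C$. By continuity, every such $J$ contains a point where $|h|\leq C$. The mean value theorem and \eqref{u2} then give $|h'|\lesssim n$ and $|h|\lesssim1$ everywhere. As $u_1$ is constant, for $n=2^j$ we obtain
\begin{equation}\label{slow}
|u_n(\te)-u_n(t)|\lesssim\sum_{k<j}\min(1,2^k|\te-t|)\lesssim\log(2+n|\te-t|).
\end{equation}

It remains to remove $g_n$ from \eqref{up}. Let $n=2^j$ and $B=\esssup We^{u_n}$. This is finite, because $Wp_0^2\leq K^2$. Let $B'$ be the supremum of the means of $We^{u_n}$ over intervals of length $1/n$. Put
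\[
q(\te)=D(\te-\te_0)+D(\te+\te_0),\qquad D(t)=\Big(\frac{\sin(nt/2)}{n\sin(t/2)}\Big)^{2L}.
\]
Then $q\in\Pi_{Ln}$ and $q(\te_0)\geq1$. If the integer $L=L(K)$ is large, \eqref{Nik} and \eqref{slow} give, for a.e.\ $\te_0$,
\[
W(\te_0)\lesssim n\Vert q\Vert_W^2\lesssim e^{-u_n(\te_0)}B'.
\]
So $B\lesssim B'$. On the other hand, splitting an interval according to whether $g_n\leq\lambda$, we get from \eqref{g} and \eqref{up} that $B'\leq K^2e^\lambda+CB/\lambda$ for every $\lambda>0$. A large $\lambda$ yields $B\lesssim1$.

Given $I$ with $|I|\leq2\pi$, choose $n=2^j$ such that $C_1/n\leq|I|<2C_1/n$. By \eqref{slow}, $e^{-u_n}$ is comparable to a constant on $I$. So \eqref{RH} follows from $B\lesssim1$ and \eqref{down}. For longer intervals it follows by periodicity. Finally, \eqref{RH} gives (A) with $A=2C_K$, and the logarithm of an $A_\infty$ weight is in $BMO$.
\end{proof}

\begin{thm}\label{main}
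Let $W$ be any weight such that $|\phi_n|\leq K$ for all $n$. Then \eqref{L} holds. In particular, for distinct $n_1,\ldots,n_N$ and $|a_k|\geq1$,
\begin{equation}\label{log}
\Big\Vert\sum_{k=1}^Na_k\phi_{n_k}\Big\Vert_1\geq c_K\log(N+1).
\end{equation}
The order of growth is sharp for every such $W$. The bound \eqref{log} holds also for tensor products of $d$ such systems, with a constant depending on $K$ and $d$.
\end{thm}

\begin{proof}
Condition (A) holds by Theorem \ref{Astar}, and (U) holds with $c(\delta)=\delta^2/K^2$. So \eqref{L}, and hence \eqref{log}, follows from Theorem \ref{gen}(i) with $\gamma=0$.

Since $\log W\in L^1$, formula \eqref{Sz} gives
\begin{equation}\label{upper}
\limsup_{n\to\infty}\Vert\phi_{n+1}+\ldots+\phi_{n+N}\Vert_1\leq\int_0^\pi\min\Big(N,\frac1{\sin(\te/2)}\Big)d\te\lesssim\log(N+1),
\end{equation}
which proves sharpness.

For a sum of $N$ tensor products, some coordinate of the multi-index, say the first, takes at least $N^{1/d}$ values. Write the sum as $\sum_kf_k(\te')\phi_{n_k}(\te_1)$. Each $f_k$ has a coefficient of modulus at least $1$, so $\Vert f_k\Vert_{L^1((0,\pi)^{d-1})}\geq K^{1-d}$. It remains to apply \eqref{L} for fixed $\te'$ and integrate.
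\end{proof}

\section{Jacobi settings}\label{S5}

The functions $\phi_n^{\al,\be}$ are unbounded when $\min(\al,\be)<-1/2$. Nevertheless, Theorem \ref{gen} applies to them.

\begin{lm}\label{JU}
For all $\al,\be>-1$ the weight $W^{\al,\be}$ satisfies {\rm(A)} and {\rm(U)}.
\end{lm}

\begin{proof}
Condition (A) is clear for power weights with exponents greater than $-1$. Let $e=\max(0,-2\al-1,-2\be-1)<1$. By \eqref{Jb},
\[
\phi_n^{\al,\be}(\te)^2\lesssim1+\big((n+1)\sin\te\big)^{-e}.
\]
Therefore, if $\#B=\ell$, then $\int_Z\sum_{n\in B}(\phi_n^{\al,\be})^2\lesssim\ell|Z|+(\ell|Z|)^{1-e}$.
\end{proof}

\begin{thm}\label{Jacobi}
Let $\{\varphi_n\}$ be one of the four Jacobi systems, with $\al,\be>-1$. Let $E=1$ in the function settings and $E=3/2+\max(\al,\be,-1/2)$ in the polynomial settings.
\begin{enumerate}
\item[(i)] Uniformly in $N$, in $n_1>\ldots>n_N\geq0$, and in the coefficients,
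\[
\sum_{k=1}^N\frac{|a_k|}{k^E}\lesssim\Big\Vert\sum_{k=1}^Na_k\varphi_{n_k}\Big\Vert_{L^1(\nu)}.
\]
\item[(ii)] In the function settings assume also that $\al,\be\geq-1/2$. If $f\in H^1(\nu)$ and $n_1<n_2<\ldots$ contains every $n$ with $\langle f,\varphi_n\rangle\neq0$, then, uniformly in $f$ and in the sequence,
\[
\sum_k\frac{|\langle f,\varphi_{n_k}\rangle|}{k^E}\lesssim\Vert f\Vert_{H^1(\nu)}.
\]
\end{enumerate}
The exponent cannot be lowered in either inequality.
\end{thm}

\begin{proof}
In the symmetrized settings we treat even and odd indices separately. This suffices, because the position of $n_k$ among the indices of the same parity is at most $k$. So we consider functions which on $(0,\pi)$ are constant multiples of $\phi_n/\sigma$, where $\phi_n$ is associated with $W=W^{\al,\be}$ or $W=W^{\al+1,\be+1}$.

Taking the even or odd part does not increase the norm in $L^1(\nu)$. Since $\sin^\gamma\te\lesssim\sigma$ and $E=1+\gamma$, part (i) follows from Lemma \ref{JU} and Theorem \ref{gen}(i).

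For (ii), regard $g=f\sigma^2$ as a $2\pi$-periodic function. Up to a constant factor, the coefficients under consideration are $\int Gp_n$. Here $G$ is the even part of $gh$, and $h$ is the appropriate one of
\[
1,\qquad\tfrac12\sin\te,\qquad\sqrt{W^{\al,\be}},\qquad\tfrac12\sin\te\,\sqrt{W^{\al,\be}},
\]
so that $|h|=\sqrt W/\sigma$. We shall construct a majorant satisfying \eqref{maj}.

For $\ve\in(0,1)$ define the grand maximal function
\[
\mathcal Mg(\te)=\sup\Big|\int_\RR g(x)\,m\kappa(m(x-\te))\,dx\Big|.
\]
The supremum is over $m\geq1/2$ and over $\kappa$ such that
\[
|\kappa(x)|\leq(1+|x|)^{-2},\qquad|\kappa(x)-\kappa(x')|\leq|x-x'|^\ve(1+|x|)^{-2}\quad\text{for }|x-x'|\leq1.
\]
Then
\begin{equation}\label{max}
\int_{-\pi}^\pi\mathcal Mg\lesssim\Vert f\Vert_{H^1(\nu)}.
\end{equation}
Indeed, let $a$ be a non-constant atom associated with $I$. Then $a\sigma^2$ has integral zero. H\"older's inequality and the reverse H\"older inequality for $\sigma^2$ give $\Vert a\sigma^2\Vert_{L^p(I)}\lesssim|I|^{1/p-1}$ for some fixed $p>1$. On $2I$ we bound $\mathcal M(a\sigma^2)$ by $CM(a\sigma^2)$. Off $2I$ it is at most $C|I|^\ve\operatorname{dist}(\cdot,I)^{-1-\ve}$. So its integral over $\RR$ is bounded, which accounts for the periodic extension, and the reflected copy is treated in the same way. The constant atom is covered by $\sigma^2\in L^p$.

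Let $h^*(y)=\sup_{I_m(y)}|h|$. The function $h$ is a product of non-negative powers of $|\sin(\te/2)|$ and $|\cos(\te/2)|$, and possibly of $\sin\te$. Hence, for a suitable $\ve$ and $m|x-x'|\leq1$,
\[
|h(x)|+\frac{|h(x)-h(x')|}{(m|x-x'|)^\ve}\lesssim(1+m|x-y|)^Ch^*(y).
\]
The kernel of $V_m$ is a dilate of a Schwartz function, so
\[
|V_m(gh)(y)|\lesssim h^*(y)\,\mathcal Mg(\te),\qquad\te\in I_m(y).
\]

Put $d_0=|\sin(y/2)|+1/m$ and $d_1=|\cos(y/2)|+1/m$. The ratio $h^*(y)/W_m(y)^{1/2}$ is comparable to $1$ in the function settings, and to $d_0^{-\al-1/2}d_1^{-\be-1/2}$ in the polynomial settings. In both cases it is at most $C(d_0d_1)^{-\gamma}\lesssim|\sin\te|^{-\gamma}$ for $\te\in I_m(y)$. Thus \eqref{maj} holds with
\[
F(\te)=C|\sin\te|^{-\gamma}\big(\mathcal Mg(\te)+\mathcal Mg(-\te)\big).
\]
Now (ii) follows from Theorem \ref{gen}(ii) and \eqref{max}.

For $n_k=k-1$, part (ii) becomes \eqref{H}, whose exponent is sharp by \cite{P1}. For sharpness in (i) it is enough to consider the non-symmetrized systems. In the function setting it follows from \eqref{upper}, which requires only $\log W\in L^1$. In the polynomial setting let
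\[
R(\te,\te')=\sum_{n<N}\mathcal P_n^{\al,\be}(\te)\mathcal P_n^{\al,\be}(\te'),
\]
and let $\te_0$ maximize $R(\te,\te)$ on $[0,\pi]$. Then $R(\te_0,\te_0)\gtrsim N^{2\gamma+1}$. This is seen from the endpoint values if $\gamma>0$, and from the mean value if $\gamma=0$. The polynomial $f=R(\te_0,\cdot)^2/R(\te_0,\te_0)$ has degree less than $2N$, and $\Vert f\Vert_{L^1(\nu)}=1$. By \eqref{Jb}, its coefficients satisfy
\[
N^{2\gamma+1}\lesssim f(\te_0)\lesssim N^\gamma\sum_k|a_k|.
\]
Hence $\sum_k|a_k|k^{-E+\ve}\gtrsim N^\ve$ for every $\ve\in(0,1)$, and the proof is complete.
\end{proof}

\appendix
\section{A counterexample in the Szeg\H{o} class}

\begin{prop}
Let $\Theta(N)\to\infty$. There is a weight with $\log W\in L^1$ such that, for infinitely many $N$, some sum of $N$ distinct functions $\phi_n$ with unimodular coefficients has $L^1$ norm at most $\Theta(N)$.
\end{prop}

\begin{proof}
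We start from $W^{(0)}=1$ and construct weights $W^{(j)}$ which are bounded and bounded away from zero. At step $j$ we change the weight only on $I_j=(t_j-\eta_j,t_j+\eta_j)$, where $t_j=1+1/j$ and the intervals are disjoint.

Given a small $\eta_j$, choose $N=N_j>j$ with $\Theta(N)/\log(1/\eta_j)$ larger than a suitable absolute constant. By \eqref{Sz} applied to $W^{(j-1)}$, for large $n_0$ the sum $f=\sum_{n=n_0+1}^{n_0+N}e^{int_j}\phi_n$ satisfies
\[
|f(\te)|\leq C\min\big(N,|\te-t_j|^{-1}\big)+e(\te),\qquad\Vert e\Vert_1\leq1,
\]
with an absolute $C$. On $I_j$ put
\[
s(\te)=\max\big(1/N,|\te-t_j|/\eta_j\big),\qquad W^{(j)}=s+(1/s-1)\one_{\{\mathrm{frac}(L\te)<s\}}.
\]
Then $s\leq W^{(j)}\leq1/s$, so $\int_{I_j}|\log W^{(j)}|\leq2\eta_j$.

As $L\to\infty$, the weight $W^{(j)}$ tends weakly to $W^{(j-1)}$, so its orthonormal polynomials tend to those of $W^{(j-1)}$. At the same time $\sqrt{W^{(j)}}$ tends weakly on $I_j$ to a function not exceeding $2\sqrt s$. For large $L$, the same sum formed with $W^{(j)}$ therefore has norm at most
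\[
1+\int_{I_j^c}|f|+2\int_{I_j}|f|\sqrt s\leq C\log(1/\eta_j)\leq\Theta(N)/2,
\]
and $\Vert W^{(j)}-W^{(j-1)}\Vert_1\leq5\eta_j$.

The norm of a fixed sum depends continuously on the weight in $L^1$. So if each $\eta_j$ is small enough in terms of the previous steps, the limit of the weights $W^{(j)}$ has the required properties.
\end{proof}

\end{document}
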